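\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Conjugate phase retrieval and flag manifolds]{Conjugate phase
retrieval, polynomial curves and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{}

This paper concerns the recovery of a complex vector from the absolute
values of real linear forms. Fix vectors
$\varphi_1,\ldots,\varphi_N \in \R^M$, and attach to $x \in \C^M$ the
numbers
\begin{equation} \label{intensities}
|\varphi_1^T x|^2, \quad \ldots, \quad |\varphi_N^T x|^2.
\end{equation}
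They do not change if $x$ is multiplied by $e^{i\theta}$ or replaced
by $\overline{x}$. The vectors $\varphi_j$ are said to do {\em
conjugate phase retrieval} if the numbers \eqref{intensities}
determine every $x \in \C^M$ up to these two operations. The problem
is to find the smallest $N$ for which such vectors exist. We denote it
by $N(M)$.

Here is an example. Regard $x$ as a polynomial $p(t)$ of degree less
than $M$, and measure $|p|^2$ and $|p'|^2$ at real points. On the real
line we have
$$
|p|^2 |p'|^2 = \tfrac14 \left( (|p|^2)' \right)^2 + W^2,
$$
where $W$ is the Wronskian of $\operatorname{Re} p$ and
$\operatorname{Im} p$. Sufficiently many measurements therefore give
$W$ up to sign, hence $p'/p$ up to conjugation, and this is all that
we need. The fact that $|p|$ and $|p'|$ determine $p$ in this sense is
due to J. McDonald \cite{McD}. We will see that it is enough to use
$2M-1$ values of $|p|$ and $2M-5$ values of $|p'|$, which makes $4M-6$
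measurements in all.

\subsection{}

Conjugate phase retrieval in $\C^M$ was introduced by L. Evans and
C.-K. Lai \cite{EL}. They described all solutions for $M=2,3$, and
proved that $4M-6$ generic real vectors suffice for $M \geq 4$. This
left open the value of $N(M)$ for $M \geq 4$. The set of vectors
modulo phase has dimension $2M-1$, so counting parameters gives a
lower bound which is only half as large. We know of no earlier result
that determines even the leading term of $N(M)$.

Our first result gives $N(M)$ with a logarithmic error. Write
$\alpha(q)$ for the number of ones in the binary expansion of $q$.

\bigskip

\noindent{\bf Theorem 1.} {\em For all $M \geq 4$ we have
$$
4M - 7 - 2\alpha(M-2) \; \leq \; N(M) \; \leq \; 4M-6.
$$
In particular, $N(M) = 4M - O(\log M)$.}

\bigskip

In infinitely many dimensions we obtain the exact answer.

\bigskip

\noindent{\bf Theorem 2.} {\em If $M = 2^k+2$ with $k \geq 2$, or if
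$M=5$, then $N(M) = 4M-6$. On the other hand, $N(4) = 9$.}

\subsection{}

If $x = a+ib$ with $a,b \in \R^M$, then the numbers
\eqref{intensities} are linear functions of the matrix $aa^T+bb^T$.
Thus we are dealing with the case $r=2$ of the problem of recovering a
real positive semidefinite matrix $X$ of rank at most $r$ from linear
measurements. This problem arises, for instance, in the estimation of
covariance matrices \cite{CCG}.

Let $\mu_r(M)$ be the smallest number of linear functionals which
separate all such matrices of size $M$. Let $N_r(M)$ be the
corresponding number when only the functionals
$X \mapsto \varphi^T X \varphi$, $\varphi \in \R^M$, are allowed. Then
$\mu_r(M) \leq N_r(M)$ and $N(M) = N_2(M)$. Put
$$
D_r(M) = 2rM - r(2r-1),
$$
so that $D_2(M) = 4M-6$.

\bigskip

\noindent{\bf Theorem 3.} {\em Let $M \geq 2r$. Then $N_r(M) \leq
D_r(M)$, and this bound is attained by an explicit system of vectors.
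Moreover:

{\rm (a)} if $M = 2^k + r > 2r$, or if $M=2r+1$, then $\mu_r(M) =
N_r(M) = D_r(M)$;

{\rm (b)} if $r=2p$ is even, then for every $M \geq 2r$
$$
\mu_r(M) \; \geq \; D_r(M) - 5p - 2 \sum_{i=1}^p \alpha(M-2i).
$$}

\medskip

The lower bounds in Theorems 1 and 2 will also be proved for
$\mu_2(M)$, that is, for arbitrary linear measurements.

These results do not give the exact value of $N(M)$ in every
dimension. Outside the cases of Theorem 2 our two bounds differ by
$2\alpha(M-2)+1$. We also do not prove an analogue of Theorem 3(b) for
odd $r$.

\subsection{}

The closest earlier results concern ordinary phase retrieval, in which
the $\varphi_j$ are complex and $x$ is to be found up to phase alone.
T. Heinosaari, L. Mazzarella and M. Wolf \cite{HMW} obtained a lower
bound $4M - O(\log M)$ for that problem from the non-embedding theorem
of K. H. Mayer \cite{Ma} for complex projective spaces. Their method
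was extended to other sets of Hermitian matrices in \cite{KVW}. We
take from these papers the idea of using an integrality theorem. It
cannot be applied to our space of signals in the same way: modulo
scalars this space is the quotient of $\C{\mathbb P}^{M-1}$ by complex
conjugation, which is singular for $M \geq 4$. We work instead with a
vector bundle of differences of signals over the Grassmannian of
oriented planes in $\R^M$.

A. Conca, D. Edidin, M. Hering and C. Vinzant \cite{CEHV} found the
exact answer for ordinary phase retrieval when $M=2^k+1$, by showing
that a determinantal variety has odd degree. For real symmetric
matrices such a parity argument had been given by D. Falikman,
S. Friedland and R. Loewy \cite{FFL}. It produces a real matrix of
rank at most $2r$ on which the measurements vanish. This is not yet a
contradiction for us, because the matrix may have the wrong signature.
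That is exactly what happens for $M=4$. The additional step in the
proof of Theorem 2 is to force the signature to be $(r,r)$.

\subsection{Plan of the paper}

In Section \ref{matrices} we restate the problem in terms of
signatures and construct explicit measurements. Section \ref{exact}
contains the proofs of Theorem 2 and Theorem 3(a). In Section
\ref{flags} we attach to any system of measurements a vector bundle on
a flag manifold, and deduce Theorem 1. The same bundle is used in
Section \ref{even} to treat an arbitrary even rank.

\section{Symmetric matrices and polynomial curves} \label{matrices}

In this section we prove the upper bounds. Throughout the paper we
assume that $M \geq 2r$.

\subsection{Separating maps}

Let $\Sym_M$ be the space of real symmetric matrices of size $M$. For
$X \in \Sym_M$ let $n_+(X)$ and $n_-(X)$ be the numbers of its
positive and negative eigenvalues. The set
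$$
Z_r = \{ X \in \Sym_M \; | \; n_+(X) \leq r, \; n_-(X) \leq r \}
$$
is a closed cone. We call a linear map $\Phi: \Sym_M \to \R^N$ {\em
$r$--separating} if it is injective on the set of positive
semidefinite matrices of rank at most $r$.

\begin{lem} \label{criterion}
The map $\Phi$ is $r$--separating if and only if $\ker \Phi \cap Z_r =
\{ 0 \}$. The $r$--separating maps form an open set.
\end{lem}

\begin{proof}
Let $X_1,X_2$ be positive semidefinite of rank at most $r$. The form
$X_1-X_2$ is non-positive on $\ker X_1$ and non-negative on
$\ker X_2$, so it belongs to $Z_r$. Conversely, the spectral
decomposition represents every element of $Z_r$ as such a difference.
This proves the first statement. The second holds because the
intersection of $Z_r$ with the unit sphere is compact.
\end{proof}

For $x=a+ib$ we have $|\varphi^T x|^2 = \varphi^T (aa^T+bb^T)
\varphi$. The matrix $aa^T+bb^T$ is the Gram matrix of the coordinates
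of $x$, regarded as vectors in $\C = \R^2$. It therefore determines
$x$ exactly up to the action of $O(2)$, that is, up to phase and
conjugation. This shows that $N(M)=N_2(M)$.

\subsection{Derivatives of the moment curve}

Set $\gamma(t) = (1,t,\ldots,t^{M-1})^T$. For $j=0,\ldots,r-1$ choose
any set $S_j \subset \R$ with $2M-1-4j$ elements. The sum of these
cardinalities is $D_r(M)$.

\begin{prop} \label{explicit}
Let $X \in \Sym_M$ be non-zero, and suppose that
\begin{equation} \label{vanishing}
\gamma^{(j)}(t)^T X \gamma^{(j)}(t) = 0, \qquad t \in S_j, \quad
j=0,\ldots,r-1.
\end{equation}
Then $\rk X \geq 2r+1$. Consequently, $N_r(M) \leq D_r(M)$.
\end{prop}

\begin{proof}
The polynomial $K(s,t) = \gamma(s)^T X \gamma(t)$ is non-zero and
symmetric. Write $K = (s-t)^m H$, where $h(t) = H(t,t)$ is not
identically zero. Exchanging $s$ and $t$, we see that $m$ is even, say
$m=2j$. The degree of $H$ in each variable is at most $M-1-2j$, so
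that $\deg h \leq 2M-2-4j$. By the Leibniz rule,
\begin{equation} \label{jets}
\gamma^{(a)}(t)^T X \gamma^{(b)}(t) = \partial_s^a \partial_t^b K
\big|_{s=t} =
\begin{cases}
0, & a+b<m, \\
(-1)^b \, m! \, h(t), & a+b=m.
\end{cases}
\end{equation}

If $j<r$, then \eqref{vanishing} and \eqref{jets} with $a=b=j$ show
that $h$ vanishes on $S_j$. This is impossible, since $|S_j| > \deg
h$. Hence $m \geq 2r$.

Now choose $t \in \R$ with $h(t) \neq 0$, and let $\Gamma$ be the
matrix with columns $\gamma(t),\gamma'(t),\ldots,\gamma^{(m)}(t)$. By
\eqref{jets}, the matrix $\Gamma^T X \Gamma$ has zeros above the
antidiagonal and non-zero entries on it. It is therefore invertible,
and $\rk X \geq m+1 \geq 2r+1$.

The elements of $Z_r$ have rank at most $2r$, so the last statement
follows from Lemma \ref{criterion}.
\end{proof}

For $r=2$ these are the measurements described in the Introduction.

\section{Determinantal varieties and exact values} \label{exact}

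In this section we find the dimensions of Theorem 3(a), in which the
measurements of Proposition \ref{explicit} are optimal. We then treat
the case $M=4$.

\subsection{The parity of the degree}

Suppose that $c = M-2r$ is positive. Let $\Sigma$ be the complex
projective variety of symmetric matrices of size $M$ and rank at most
$2r$. It is irreducible of dimension $D_r(M)-1$. The matrices of rank
less than $2r$ form a subvariety $\Sigma'$ of codimension $c+1$ in
$\Sigma$, and $\Sigma \setminus \Sigma'$ is smooth, being a single
orbit of $GL_M(\C)$. The degree of $\Sigma$ is given by the following
formula (see \cite{HT}):
\begin{equation} \label{degree}
\deg \Sigma = \prod_{j=0}^{c-1}
\frac{\binom{M+j}{c-j}}{\binom{2j+1}{j}} = \prod_{1 \leq i \leq j \leq
c} \frac{2r+i+j-1}{i+j-1}.
\end{equation}

The next lemma is contained in \cite{FFL}. We include the short proof.

\begin{lem} \label{odd}
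If $M=2r+1$ or $M = 2^k+r > 2r$, then $\deg \Sigma$ is odd.
\end{lem}

\begin{proof}
In the first case the degree is $2r+1$. In the second case $2r+2c =
2^{k+1}$. The involution $(i,j) \mapsto (c+1-j,c+1-i)$ of the index
set in \eqref{degree} replaces $t=i+j-1$ by $2c-t$. Applying it to the
numerators, we find that $\deg \Sigma$ is a product of fractions
$(2^{k+1}-t)/t$ with $0<t<2^{k+1}$. In each of them the numerator and
the denominator contain the same power of $2$.
\end{proof}

\subsection{Real curves and signatures}

\begin{prop} \label{balanced}
If $M>2r$ and $\deg \Sigma$ is odd, then $\mu_r(M) \geq D_r(M)$.
\end{prop}

\begin{proof}
Write $D=D_r(M)$, and suppose that there is an $r$--separating map
with fewer than $D$ components. After adding arbitrary components we
obtain an $r$--separating map $\Phi = (\ell_1,\ldots,\ell_{D-1})$. By
Lemma \ref{criterion} we may perturb it. Since a non-empty open set of
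real maps is Zariski dense among the complex ones, we may assume that
the $\ell_i$ are generic.

The codimension of $\Sigma'$ in $\Sigma$ is at least two. By Bertini's
theorem,
$$
C = \Sigma \cap \{ \ell_1 = \ldots = \ell_{D-2} = 0 \}
$$
is a smooth projective curve disjoint from $\Sigma'$, and the
hyperplane $\ell_{D-1}=0$ meets it transversally in $\deg \Sigma$
points. The non-real points occur in conjugate pairs, so the number of
real ones is odd.

The set $C(\R)$ is a finite disjoint union of circles. One of them,
say $C_0$, meets the hyperplane in an odd number of points. Let us go
once around $C_0$, starting at a point off the hyperplane, and lift
this loop to a path $X(\tau)$, $0 \leq \tau \leq 1$, in the unit
sphere of $\Sym_M$. Then $X(1) = \pm X(0)$. The function
$\ell_{D-1}(X(\tau))$ changes sign an odd number of times, and so
$X(1) = -X(0)$.

All matrices $X(\tau)$ have rank exactly $2r$. Hence their signature
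does not depend on $\tau$. Comparing the two endpoints, we obtain
$n_+(X(\tau)) = n_-(X(\tau)) = r$. Thus the whole path lies in $Z_r$.
At a zero of $\ell_{D-1}$ on this path we find a non-zero element of
$\ker \Phi \cap Z_r$, which contradicts Lemma \ref{criterion}.
\end{proof}

Proposition \ref{explicit}, Lemma \ref{odd} and Proposition
\ref{balanced} together prove Theorem 3(a). Taking $r=2$ gives the
first statement of Theorem 2.

\subsection{The case $M=4$}

The following proposition completes the proof of Theorem 2.

\begin{prop}
We have $\mu_2(4) = N(4) = 9$.
\end{prop}

\begin{proof}
The space $\Sym_4$ has dimension $10$. Let $X_0 =
\operatorname{diag}(1,1,1,-1)$. Any quadratic form that vanishes on
the real cone $\varphi^T X_0 \varphi = 0$ is proportional to $X_0$.
Hence the functionals $X \mapsto \varphi^T X \varphi$, with $\varphi$
in this cone, span the annihilator of $X_0$. Choose nine of them which
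form a basis. Their common kernel is $\R X_0$, and it meets $Z_2$ only
at zero. So $N(4) \leq 9$.

If there were a $2$--separating map to $\R^8$, its kernel would
contain a plane. The unit circle of this plane would be covered by the
open sets $\{ n_+ \geq 3 \}$ and $\{ n_- \geq 3 \}$. These sets are
disjoint, and they are exchanged by $X \mapsto -X$, so both meet the
circle. This contradicts the connectedness of the circle.
\end{proof}

\section{Flag manifolds and the lower bound} \label{flags}

In this section and the next one $r=2p$ is even. We show that an
$r$--separating map forces certain characteristic numbers of a flag
manifold to have small denominators. We then compute one of these
numbers for $p=1$.

\subsection{The integrality theorem}

Let $\widehat{A}$, ${\mathcal B}$ and ${\mathcal C}$ be the
multiplicative characteristic classes of real vector bundles associated
to the even power series
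$$
\frac{z/2}{\sinh (z/2)}, \qquad \frac{z}{\sinh z}, \qquad \cosh (z/2),
$$
respectively. Their values on an oriented plane bundle with Euler
class $z$ are the series themselves. For a manifold $Y$ we write
$\widehat{A}(Y)$ for $\widehat{A}(TY)$, and similarly for the other
classes. Note that ${\mathcal B} = \widehat{A}/{\mathcal C}$.

We will use the following theorem of Mayer, which extends the results
of M. Atiyah and F. Hirzebruch \cite{AH}.

\begin{thm}[\cite{Ma}] \label{mayer}
Let $Y$ be a closed oriented manifold of even dimension. Let $\nu$ be
an oriented real vector bundle on $Y$ of rank $2s$ or $2s+1$, such
that $w_2(\nu) = w_2(TY)$. Then for every complex vector bundle $\xi$
on $Y$
$$
2^s \int_Y \operatorname{ch}(\xi) \, {\mathcal C}(\nu) \,
\widehat{A}(Y) \in \Z.
$$
\end{thm}

This number is the index of the Dirac operator twisted by $\xi$ and by
the spinors of $\nu$.

\subsection{A bundle of differences}

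Let $Y$ be the manifold of $p$--tuples $(U_1,\ldots,U_p)$ of mutually
orthogonal oriented planes in $\R^M$:
$$
Y = SO(M)/(SO(2)^p \times SO(M-2p)).
$$
It is a partial flag manifold of $SO_M(\C)$. In particular, it is
closed, oriented and of even dimension. We use the same letters $U_i$
for the tautological plane bundles, and set $U = U_1 \oplus \ldots
\oplus U_p$. Each $U_i$ is the real bundle underlying a complex line
bundle $L_i$. Put $x_i = c_1(L_i)$.

Let $E \subset Y \times \Sym_M$ be the bundle of quadratic forms which
vanish identically on $U^\perp$. Then
\begin{equation} \label{rank}
E \simeq S^2 U \oplus (U \otimes U^\perp), \qquad \rk E = 2pM - p(2p-1).
\end{equation}
The fibers of $E$ are contained in $Z_r$. Indeed, every subspace of
dimension $r+1$ has a non-zero intersection with $U^\perp$, and so a
form from $E$ cannot be definite on it.

We have isomorphisms of real vector bundles
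$$
TY \simeq (U \otimes U^\perp) \oplus \bigoplus_{i<j} U_i \otimes U_j,
\qquad S^2 U \simeq \bigoplus_i S^2 U_i \oplus \bigoplus_{i<j} U_i
\otimes U_j.
$$
Splitting a form into its traceless part and its trace gives $S^2 U_i
\simeq L_i^2 \oplus \R$. Therefore
\begin{equation} \label{tangent}
E \simeq TY \oplus L_1^2 \oplus \ldots \oplus L_p^2 \oplus \R^p.
\end{equation}

\begin{prop} \label{integral}
Suppose that there is an $r$--separating map $\Phi: \Sym_M \to \R^N$,
and put $s = \lfloor (N-\rk E)/2 \rfloor$. Then for every $\lambda =
\sum_i \lambda_i x_i$ with $\lambda_i \in \Z$ we have
$$
2^s \int_Y \frac{e^\lambda \, {\mathcal B}(Y)}{\cosh x_1 \cdots \cosh
x_p} \in \Z.
$$
\end{prop}

\begin{proof}
By Lemma \ref{criterion}, $\Phi$ is injective on each fiber of $E$. So
it embeds $E$ into the trivial bundle of rank $N$. Let $\nu$ be the
orthogonal complement of the image. Its rank is $2s$ or $2s+1$. By
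\eqref{tangent}, the bundle
$$
TY \oplus \nu \oplus L_1^2 \oplus \ldots \oplus L_p^2 \oplus \R^p
$$
is trivial. The bundles $L_i^2$ are oriented and have $w_2=0$. Hence
$\nu$ is orientable, $w_2(\nu) = w_2(TY)$, and
$$
{\mathcal C}(\nu) = {\mathcal C}(Y)^{-1} \prod_{i=1}^p (\cosh
x_i)^{-1}.
$$
It remains to apply Theorem \ref{mayer} with $\xi = L_1^{\lambda_1}
\otimes \ldots \otimes L_p^{\lambda_p}$.
\end{proof}

\subsection{The quadric}

We now prove Theorem 1. The upper bound is Proposition
\ref{explicit}, and the lower bound is given by the next statement.

\begin{thm} \label{lower two}
For all $M \geq 4$ we have $\mu_2(M) \geq 4M-7-2\alpha(M-2)$.
\end{thm}

\begin{proof}
Let $p=1$, $q=M-2$ and $x=x_1$. Sending the plane with an oriented
orthonormal basis $(a,b)$ to the line $\C(a+ib)$, we identify $Y$ with
a smooth quadric of complex dimension $q$ in $\C{\mathbb P}^{M-1}$.
The class $x$ is the hyperplane class up to sign, so that $\int_Y x^q
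= \pm 2$.

The bundle $\Lambda^2 U$ is trivial. Hence \eqref{rank} gives $E
\oplus \R \simeq U \otimes \R^M$. Combining this with \eqref{tangent},
we obtain
$$
{\mathcal B}(Y) = \left( \frac{x}{\sinh x} \right)^M \frac{\sinh
2x}{2x} = \left( \frac{x}{\sinh x} \right)^{q+1} \cosh x.
$$
Take $\lambda = qx$. The substitution $u = e^{2x}-1$ yields
\begin{align*}
\int_Y \frac{e^{qx} \, {\mathcal B}(Y)}{\cosh x} &= \pm 2
\operatorname{Res}_{x=0} \frac{e^{qx} \, dx}{(\sinh x)^{q+1}} = \pm
2^{q+1} \operatorname{Res}_{u=0} \frac{(1+u)^{q-1/2} \, du}{u^{q+1}} \\
&= \pm 2^{q+1} \binom{q-1/2}{q} = \pm 2 \, \frac{1 \cdot 3 \cdots
(2q-1)}{q!}.
\end{align*}
By Legendre's formula, the exponent of $2$ in $q!$ is $q-\alpha(q)$.
If there is a $2$--separating map to $\R^N$, then Proposition
\ref{integral} implies that $s+1 \geq q - \alpha(q)$. Since $\rk E =
2M-1$, we conclude that
$$
N \geq 2M-1+2s \geq 2M-1+2(M-3-\alpha(q)) = 4M-7-2\alpha(M-2).
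\qedhere
$$
\end{proof}

\section{Matrices of arbitrary even rank} \label{even}

In this section we prove Theorem 3(b). The residue computation is
replaced by the Weyl dimension formula.

\subsection{A product formula}

Let $\ell = \lfloor M/2 \rfloor$. The positive roots of $SO(M)$ are
$\epsilon_i \pm \epsilon_j$ for $1 \leq i<j \leq \ell$, together with
the $\epsilon_i$ if $M$ is odd. Their half-sum is $\rho = \sum_i
\rho_i \epsilon_i$, where $\rho_i = M/2-i$. Let $R$ be the set of
those positive roots for which $i \leq p$. Then $|R| = \dim_\C Y$. Put
$\rho' = \sum_{j>p} \rho_j \epsilon_j$.

We identify $x_i$ with $\epsilon_i$. The choice of sign in this
identification affects the formulas below only by an overall sign,
which plays no role for us.

\begin{lem} \label{product}
For $\lambda = \sum_{i=1}^p \lambda_i x_i$ we have
\begin{equation} \label{weyl}
\int_Y e^\lambda \, {\mathcal B}(Y) = \pm \prod_{\beta \in R}
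\frac{(\lambda+2\rho',\beta)}{(\rho,\beta)}.
\end{equation}
Moreover,
$$
\prod_{\beta \in R} (\rho,\beta) = \prod_{i=1}^p \frac{(M-2i)!}{2}.
$$
\end{lem}

\begin{proof}
The Borel--Weil--Bott theorem, the Riemann--Roch theorem and the Weyl
dimension formula give
$$
\int_Y e^{\lambda + c_1(Y)/2} \, \widehat{A}(Y) = \prod_{\beta \in R}
\frac{(\lambda+\rho,\beta)}{(\rho,\beta)}
$$
for dominant integral $\lambda$ (see \cite{BH}). Both sides are
polynomials in $\lambda$, so the identity holds for all $\lambda$.
Since $c_1(Y) = \sum_{\beta \in R} \beta = 2(\rho-\rho')$, it may be
rewritten as
$$
\int_Y e^{\lambda} \, \widehat{A}(Y) = \prod_{\beta \in R}
\frac{(\lambda+\rho',\beta)}{(\rho,\beta)}.
$$
The component of ${\mathcal B}(Y)$ in $H^{2k}$ is $2^k$ times that of
$\widehat{A}(Y)$. Hence
$$
\int_Y e^\lambda \, {\mathcal B}(Y) = 2^{|R|} \int_Y e^{\lambda/2} \,
\widehat{A}(Y),
$$
and \eqref{weyl} follows.

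To compute the denominator, fix $i \leq p$ and put $q=M-2i$. The
values of $(\rho,\beta)$ on the roots $\epsilon_i \pm \epsilon_j$,
$j>i$, and on $\epsilon_i$ if $M$ is odd, are the numbers
$1,2,\ldots,q-1$ together with one more number, $q/2$. Their product
is $q!/2$.
\end{proof}

\subsection{Powers of two}

Write $v(n)$ for the exponent of $2$ in a non-zero integer $n$.

\begin{lem} \label{numerator}
There are integers $\lambda_1,\ldots,\lambda_p$ such that $P =
\prod_{\beta \in R} (\lambda+2\rho',\beta)$ is a non-zero integer with
$v(P) \leq 2p^2-p$.
\end{lem}

\begin{proof}
Take $\lambda_i = 2i-1$ if $M$ is even, and $\lambda_i = 2i$ if $M$ is
odd. For $i \leq p<j$ the two roots $\epsilon_i \pm \epsilon_j$
contribute the factor $\lambda_i^2 - (M-2j)^2$, which is odd.

We collect the remaining factors into $p$ groups, indexed by
$j=1,\ldots,p$. If $M$ is even, the $j$th group is
$$
\prod_{i<j} (\lambda_j^2-\lambda_i^2) = 4^{j-1} (2j-2)!.
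$$
If $M$ is odd, it is
$$
\lambda_j \prod_{i<j} (\lambda_j^2-\lambda_i^2) = 2 \cdot 4^{j-1}
(2j-1)!.
$$
In both cases the exponent of $2$ is at most $4j-3$. Summing over $j$,
we obtain $v(P) \leq 2p^2-p$.
\end{proof}

\begin{proof}[Proof of Theorem 3(b)]
Suppose that there is a $2p$--separating map to $\R^N$, and let $s$ be
as in Proposition \ref{integral}. The class $2^p \prod_i \cosh x_i$ is
the sum of the exponentials $e^{\pm x_1 \pm \ldots \pm x_p}$. Applying
Proposition \ref{integral} to each of the classes $\lambda \pm x_1 \pm
\ldots \pm x_p$ and adding the results, we find that
$$
2^{s+p} \int_Y e^\lambda \, {\mathcal B}(Y) \in \Z.
$$
Choose $\lambda$ as in Lemma \ref{numerator}, and put $a =
\sum_{i=1}^p \alpha(M-2i)$. Lemma \ref{product} and Legendre's formula
then give
$$
s + p + (2p^2-p) \; \geq \; \sum_{i=1}^p \big( M-2i-\alpha(M-2i)-1
\big) = pM - p^2 - 2p - a.
$$
Thus $s \geq pM-3p^2-2p-a$. Using \eqref{rank}, we obtain
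$$
N \; \geq \; \rk E + 2s \; \geq \; 4pM - 8p^2 - 3p - 2a \; = \;
D_{2p}(M) - 5p - 2a.
\qedhere
$$
\end{proof}

In particular, for every fixed even $r$ both $\mu_r(M)$ and $N_r(M)$
are equal to $2rM - O(\log M)$.

\end{document}
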